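\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{\mathcal M}

\title{Asymptotic subsemigroup, ideal and congruence growth\\ of free semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find an asymptotic formula for the number $a_n$ of subsemigroups of Rees index $n$ in a free semigroup of rank $r\ge2$. Almost all of them arise by deleting minimal generators from a subsemigroup of index about $2n/\log n$ which is close to an ideal. In particular $a_n^{1/n}\sim 4(r-1)n/(e\log^2n)$. We also show that ideal growth has a well-defined exponential rate. This rate gives the next term in the expansion of $\log a_n$, and disproves the asymptotic formula conjectured by Bailey, Finn-Sell and Snocken. Finally, the number of congruences with $n$ classes is shown to be $n^{(r-1+o(1))n}$, which disproves their conjecture that it is exponential.
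\end{abstract}

\section{Introduction}

Subgroup growth studies a finitely generated group through the number of its subgroups of each finite index. The basic example is the free group of rank $r\ge2$, which has asymptotically $n(n!)^{r-1}$ subgroups of index $n$ \cite[Chapter 2]{LS}.

For semigroups one may use the Rees index of a subsemigroup, which is the size of its complement. Let $a_n(FS_r)$ be the number of subsemigroups of index $n$ in the free semigroup $FS_r$ of rank $r$. In rank one these are the numerical semigroups of genus $n$. Zhai \cite{Zhai} proved that $a_n(FS_1)$ is asymptotic to a constant multiple of the $n$th Fibonacci number, and that almost all numerical semigroups have Frobenius number less than three times the multiplicity.

The study of higher rank was begun by Bailey, Finn-Sell and Snocken \cite{BFS}. Put
\[
p(j)=(r-1)j^2+(2r-1)j+r,\qquad L(n,r)=\sum_{j=0}^n\binom{p(j)-1}{n-j}.
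\]
For $r\ge2$ they obtained the following.
\begin{enumerate}
\item $L(n,r)\le a_n(FS_r)\le(r-1)^n(n+1)(n!)^2$, so that subsemigroup growth has strict type $n^n$. They conjectured that $a_n(FS_r)\sim C_rL(n,r)$ for a constant $C_r$.
\item The number $a_n^I(FS_r)$ of ideals of index $n$ lies between two exponentials.
\item The number $a_n^C(FS_r)$ of congruences with $n$ classes is at least exponential. They conjectured that it is exponential.
\end{enumerate}
The two bounds in the first item differ by a factor $n^{(1+o(1))n}$. We know of no later improvement to these estimates, although congruences of small index on free monoids have been computed in \cite{ACMT}.

We first attach to each subsemigroup a canonical part $K$ of its complement, called its core. Our main result, Theorem \ref{main}, says that almost every subsemigroup of index $n$ is obtained from the complement of its core by deleting minimal generators. This gives the asymptotic formula
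\[
a_n(FS_r)\sim\sum_K\binom{M(K)}{n+1-|K|},
\]
where $M(K)$ is the number of generators that can be deleted without changing the core. The idea of deleting generators from a fixed subsemigroup comes from the lower bounds of \cite{BA,BFS}, where one fixed subsemigroup is used for each index. We find that all the ideals have to be used, and that they account for nearly everything (Theorem \ref{ideals}):
\[
a_n(FS_r)=\exp\bigl(n^{1/2+o(1)}\bigr)\sum_{j=0}^na_j^I(FS_r)\binom{p(j)}{n-j}.
\]
This is an equality, so the exponent $1/2$ is exact.

We then prove that $\lambda_r=\lim a_n^I(FS_r)^{1/n}$ exists and exceeds $1$ (Theorem \ref{limit}). Together these results give, with natural logarithms,
\begin{equation}\label{expansion}
\log a_n(FS_r)=n\log\frac{4(r-1)n}{e\log^2n}+\frac{2n}{\log n}\left(\log\frac{\lambda_r\log^2n}{4(r-1)}+o(1)\right).
\end{equation}
It follows that $a_n(FS_r)/L(n,r)=\lambda_r^{(2+o(1))n/\log n}$, so the first conjecture fails for every $r\ge2$. We do not have a closed form for $\lambda_r$.

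Lastly we show that $\log a_n^C(FS_r)\sim(r-1)n\log n$ (Theorem \ref{cong}), so the second conjecture fails as well.

\section{Preliminaries}

Fix an alphabet $X$ of size $r\ge2$. Let $X^*$ be the set of all words, including the empty word $\epsilon$, so that $FS_r=X^*\setminus\{\epsilon\}$. We write
\[
a_n=a_n(FS_r),\qquad d=r-1,\qquad N=n+1,\qquad \ell=\log N.
\]
The letter $C$ denotes a constant depending only on $r$, which may change from line to line. \textbf{Almost all} means all but $o(a_n)$. An estimate stated for $k\sim2N/\ell$ holds uniformly on any range $|k\ell/N-2|\le\delta_N$ with $\delta_N\to0$, and similarly for other hypotheses of this kind.

For $w\ne\epsilon$, let $w^-$ and ${}^-w$ be obtained by deleting the last and the first letter of $w$ respectively. A \textbf{cut} of $w$ is a factorisation $w=uv$ in $X^*$. It is \textbf{covered} by a set $G$ if $u\in G$ or $v\in G$. The \textbf{gap set} of a subsemigroup $\Lambda$ of finite index is $G=X^*\setminus\Lambda$, and its words are the \textbf{gaps}. Note that we count $\epsilon$ as a gap, so index $n$ corresponds to $|G|=N$. A finite set $G\ni\epsilon$ is a gap set exactly when it covers every cut of each of its words. The minimal generators of $\Lambda$ are the words outside $G$ all of whose cuts are covered by $G$.

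A nonempty finite set of words is \textbf{factorial} if it is closed under both prefixes and suffixes. These are the gap sets of ideals, so the number $i_k$ of factorial sets of size $k$ equals $a^I_{k-1}(FS_r)$. Fix $a\in X$. Adjoining the shortest missing power of $a$ is injective on factorial sets, so $i_k\le i_{k+1}$.

We use the following standard encoding. The shortlex order compares words by length and then lexicographically.

\begin{lemma}\label{lists}
Let $\mathcal F$ be a family of finite sets of words, each containing a fixed set $K$. Suppose that for each $G\in\mathcal F$ we have disjoint sets $\mathcal L_1,\dots,\mathcal L_j\subseteq X^*\setminus K$ whose union contains $G\setminus K$, with $|\mathcal L_i|\le D_i$ and $|G\cap\mathcal L_i|=t_i$. Suppose also that whether $w\in\mathcal L_i$ depends only on $w$ and the words of $G$ shorter than $w$. Then $|\mathcal F|\le\prod_i\binom{\lfloor D_i\rfloor}{t_i}$.
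\end{lemma}

\begin{proof}
List each $\mathcal L_i$ in shortlex order and record the positions occupied by words of $G$. These positions determine $G$, by induction on word length.
\end{proof}

Taking $K=\{\epsilon\}$ and $\mathcal L_1=GX$ shows that there are at most $C^k$ prefix-closed sets of size $k$. In particular $i_k\le C^k$.

We next collect some calculations. For $1\le k\le N$ put
\[
g(k)=\frac{(dk^2)^{N-k}}{(N-k)!},\qquad h(k)=\frac{(dk^2+2N^{1.9})^{N-k}}{(N-k)!},\qquad A=\log\frac{4dN}{e\ell^2}.
\]

\begin{lemma}\label{calc}
Write $k=xN/\ell$.
\begin{enumerate}
\item Uniformly for $x$ in a compact subset of $(0,\infty)$,
\[
\log g(k)=N\Bigl(A+2\log\frac x2+2-x\Bigr)+k\log\frac{\ell^2}{dx^2}+O(N/\ell^2).
\]
Also $h(k)=g(k)e^{O(N^{0.9}\ell^2)}$ and $\binom{dk^2+O(k)}{N-k}=g(k)e^{O(\ell^2)}$.
\item Fix $C\ge1$. Then $C^kh(k)\le e^{NA+o(N)}$ for all $k$. For each $\delta>0$ there is $\eta>0$ such that $C^kh(k)\le e^{NA-\eta N}$ whenever $|x-2|\ge\delta$ and $N$ is large.
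\item If $k\sim k'\sim2N/\ell$, then $g(k')=g(k)N^{o(|k-k'|)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Stirling's formula and the estimate $\binom Dm=e^{O(m^2/D)}D^m/m!$ for $m\le D/2$.

The function $2\log(x/2)+2-x$ vanishes at $x=2$ and is negative elsewhere, so part 1 gives part 2 on compact sets. For general $x$, put $D=dk^2+2N^{1.9}$. Then $h(k)\le(eD/N)^N(N/D)^k$ and $N/D\le N^{-0.9}$. Hence
\[
N^{-1}\log\bigl(C^kh(k)\bigr)\le A+2+\log\bigl(x^2/4+o(1)\bigr)-0.8x,
\]
which is below $A-1$ when $x$ is sufficiently small or sufficiently large.

For part 3, in the given range
\[
\frac{g(k+1)}{g(k)}=\frac{N-k}{dk^2}\Bigl(1+\frac1k\Bigr)^{2(N-k-1)}=N^{o(1)}.\qedhere
\]
\end{proof}

Since $p(k-1)=dk^2+k$, the sum over ideals in the introduction is
\[
B_n=\sum_{k=1}^Ni_k\binom{dk^2+k}{N-k}.
\]
The term $k=\lfloor2N/\ell\rfloor$ shows that $B_n\ge e^{NA}$ for large $n$. Let $k^*$ index a largest term. Each term is at most $C^kh(k)$, so Lemma \ref{calc} gives $k^*\sim2N/\ell$ and
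\begin{equation}\label{kstar}
i_{k^*}g(k^*)=B_ne^{O(\ell^2)},\qquad i_kg(k)\le B_ne^{O(\ell^2)}\quad\text{for }k\sim2N/\ell.
\end{equation}

\section{Cores and minimal generators}

In this section we define the core of a gap set, count its minimal generators, and compare cores with factorial sets.

Given a gap set $G$, let $P$ be its largest prefix-closed subset and $S$ its largest suffix-closed subset. The \textbf{core} of $G$ is $K=P\cup S$. It is itself a gap set, with the same $P$ and $S$. Thus the cores are exactly the unions of a prefix-closed and a suffix-closed set, both finite and nonempty. There are at most $C^k$ cores of size $k$. The words of the symmetric difference $P\triangle S$ are the \textbf{defects} of $K$. We write $k=|K|$ and $s=|P\triangle S|$, so that $|P|+|S|=2k-s$.

Put $\partial P=PX\setminus P$ and $\partial S=XS\setminus S$. Both sets are disjoint from $G$, and their sizes are $d|P|+1$ and $d|S|+1$. A word $w\notin P$ has a unique prefix $b\in\partial P$, and a word $w\notin S$ has a unique suffix $c\in\partial S$. For $w\notin K$ there are two possibilities.
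\begin{enumerate}
\item The prefix $b$ and the suffix $c$ overlap. This is equivalent to $w\in\partial P\cdot S$, and we call $w$ \textbf{regular}. Every cut of $w$ is then covered by $K$.
\item We have $w=bzc$ for some word $z$, and we call $w$ \textbf{irregular}. The $|z|+1$ cuts from $b\cdot zc$ to $bz\cdot c$ form the \textbf{middle} of $w$. All other cuts are covered by $K$. In a middle cut, the prefix is not in $P$ and the suffix is not in $S$.
\end{enumerate}
Suppose that $G$ covers all the cuts of an irregular word $bzc$. As $b,c\notin G$, we obtain
\begin{equation}\label{irr}
bz\in G\setminus P,\qquad zc\in G\setminus S,\qquad z\in G\setminus\{\epsilon\}.
\end{equation}

Let $\M(K)$ be the set of minimal generators of $X^*\setminus K$ that lie outside $\partial P\cup\partial S$, and let $M(K)=|\M(K)|$.

\begin{lemma}\label{gens}
For every $R\subseteq\M(K)$, the set $K\cup R$ is a gap set with core $K$. Moreover $M(K)=dk^2-dks+O(s^2+k)$. If $k\sim2N/\ell$ and $s=o(k)$, then
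\[
\binom{M(K)}{N-k}=g(k)N^{-s/2+o(s)}e^{O(\ell^2)}.
\]
\end{lemma}

\begin{proof}
All cuts of words of $K\cup R$ are covered by $K$. The sets $P$ and $S$ do not grow, since $R$ avoids $\partial P\cup\partial S$.

The regular words of $\M(K)$ form the set $\partial P\cdot S\setminus(K\cup\partial P\cup\partial S)$. Its size is $d|P||S|+O(k)=dk^2-dks+O(s^2+k)$. By \eqref{irr}, applied to the gap set $K$, an irregular word of $\M(K)$ is determined by the two defects $bz$ and $zc$. So there are at most $s^2$ of these. The last formula follows because $(N-k)/k\sim\ell/2$.
\end{proof}

A core with few defects need not contain a large factorial set. It is nevertheless close to one. The next lemma is in the spirit of the dimension reduction used in monotonicity testing \cite{GGLRS}.

\begin{lemma}\label{stab}
For every core $K$ there is a factorial set $F$ with $|F\triangle K|\le2s$.
\end{lemma}

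\begin{proof}
Among the nonempty finite suffix-closed sets minimising $|F\triangle P|$, choose $F$ of greatest size. Then $|F\triangle P|\le|S\triangle P|=s$, so $|F\triangle K|\le2s$. It remains to show that $F$ is prefix-closed.

Let $a\in X$ and $E=\{w\notin F: wa\in F\}$. Both $F\cup E$ and $F\setminus Ea$ are suffix-closed. Passing from $F$ to $F\cup E$ changes the distance to $P$ by $|E\setminus P|-|E\cap P|$. Since $P$ is prefix-closed, passing from $F$ to $F\setminus Ea$ changes it by
\[
|Ea\cap P|-|Ea\setminus P|\le|E\cap P|-|E\setminus P|.
\]
Neither change is negative, so both are zero. The maximality of $F$ now gives $E=\emptyset$.
\end{proof}

\begin{lemma}\label{cores}
The number of cores of size $k$ with $s$ defects is at most
\[
(Ck/s)^s\max_{|k'-k|\le2s}i_{k'},
\]
where the first factor is read as $1$ when $s=0$.
\end{lemma}

\begin{proof}
If $s=0$ the core is factorial, so assume $s\ge1$. Choose a factorial set $F$ as close as possible to $K$, and let $Y=(F\triangle K)\cup(P\triangle S)$. By Lemma \ref{stab}, $|Y|\le3s$. Make $X^*$ into a graph by joining each $w\ne\epsilon$ to $w^-$ and ${}^-w$. The degrees are at most $2r+2$.

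We claim that every connected component $Y_0$ of $Y$ contains a defect. Otherwise $F'=F\triangle Y_0$ agrees with $K$ on $Y_0$ and its neighbours, and none of these words is a defect. Let $w\in F'$ and $w'\in\{w^-,{}^-w\}$. If neither word is in $Y_0$, then $w'\in F'$ because $F$ is factorial. If one of them is in $Y_0$, then $w\in P\cap S$, so $w'\in K$ and again $w'\in F'$. Thus $F'$ is factorial and closer to $K$, a contradiction. Hence $Y$ has at most $s$ components.

A shortest word $w$ in a component lies in $F\cup FX\cup XF$. Indeed, if $w\notin F$ then $w\in K$, say $w\in P$. Then $w^-\in K\setminus Y\subseteq F$.

To specify $K$, first choose $F$, which has one of at most $4s+1$ sizes. Choose a shortest word in each component of $Y$, in at most $(Ck/s)^s$ ways. A breadth-first search from these words specifies $Y$ in at most $C^s$ ways. Finally choose the subset $F\triangle K$ of $Y$, in at most $8^s$ ways.
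\end{proof}

\section{Subsemigroup growth}

\subsection{Lower bound}

Lemma \ref{gens} gives
\begin{equation}\label{lower}
a_n\ge\sum_K\binom{M(K)}{N-|K|},
\end{equation}
where $K$ runs over the cores of size at most $N$. We estimate this sum by adding defects to factorial sets.

\begin{propn}\label{lowerprop}
For each $\delta\in(0,1/2)$ and all large $n$, we have $a_n\ge B_n\exp(N^{1/2-\delta})$.
\end{propn}

\begin{proof}
Let $F$ be factorial of size $k=k^*$, and put $\partial F=FX\setminus F$, so that $|\partial F|\ge k$. At most $k/r^3$ words $y$ satisfy $yX^3\subseteq F$. Hence at most $k/r^2\le k/4$ words $b\in\partial F$ satisfy $({}^-b)X^3\subseteq F$.

For each other $b\in\partial F$, choose a shortest word $v_b$ such that $b'=({}^-b)v_b\notin F$. Then $|v_b|\le3$ and $b'\in\partial F$. We have $b'=b$ only if $b$ is a power of a letter, and we discard these at most $r$ words. Select each remaining $b$ independently with probability $1/2$, and keep it if $b'$ was not selected. Taking expectations, we find a set $T_F$ of at least $k/6$ of these words such that $b\in T_F$ implies $b'\notin T_F$.

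Put $s=\lfloor N^{1/2-\delta}\rfloor$. For each $T\subseteq T_F$ of size $s$, define
\[
K=F\cup\{bv: b\in T,\ v\text{ a prefix of }v_b\}.
\]
This set is prefix-closed, so it is a core, and $k\le|K|\le k+4s$. Its defects are exactly the $s$ words $bv_b$. Indeed $b'\notin K$, whereas $({}^-b)v\in F$ for every proper prefix $v$ of $v_b$. The core $K$ and the lengths $|v_b|$ determine $F$ and $T$, so each core arises at most $4^s$ times. By \eqref{lower}, Lemmas \ref{gens} and \ref{calc}(3), and \eqref{kstar},
\[
a_n\ge i_k\Bigl(\frac{k}{24s}\Bigr)^sg(k)N^{-s/2+o(s)}e^{-O(\ell^2)}=B_nN^{(\delta+o(1))s}.\qedhere
\]
\end{proof}

\subsection{Upper bound}

For a gap set $G$ of size $N$ and a word $z$, put
\[
\alpha(z)=|G\cap(\partial P\cdot z)|,\qquad\beta(z)=|G\cap(z\cdot\partial S)|.
\]
Each of these functions has sum at most $N$, and vanishes unless $z\in G$. There are exactly $\sum_z\alpha(z)\beta(z)$ words $bzc$ with $b\in\partial P$, $c\in\partial S$ and $bz,zc\in G$. By \eqref{irr} they include all the irregular gaps.

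Let $Z$ be the set of words $z$ with $\max\{\alpha(z),\beta(z)\}>N^{0.9}$, so that $|Z|\le2N^{0.1}$. Let $E$ be the set of gaps outside $K$ that lie in $(\partial P\cdot Z)\cup(Z\cdot\partial S)$, and put $t=|E|$. For $z\in Z$, the gaps counted by $\alpha(z)$ or $\beta(z)$ are defects or members of $E$. Therefore
\begin{equation}\label{cands}
\sum_z\alpha(z)\beta(z)\le N^{1.9}+(s+t)^2.
\end{equation}

\begin{lemma}\label{encode}
Fix a core $K$ and an integer $t\ge0$ with $k+t\le N$, and put $\kappa=\lceil k+t/2-s/4\rceil$. The number of gap sets of size $N$ with core $K$ and $|E|=t$ is at most
\[
e^{O(N^{0.9})}\,h(\kappa)\,N^{-(s+t)/5}.
\]
\end{lemma}

\begin{proof}
By symmetry assume $|P|\le|S|$, so that $|P|\le k-s/2$. Fix the positions of the words of $Z$ in the shortlex listing of $G$. There are $e^{O(N^{0.1}\ell)}$ choices. With these positions fixed, the gaps up to a given length determine the words of $Z$ up to that length.

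We apply Lemma \ref{lists} with two lists. Let $\mathcal L_1=((\partial P\cdot Z)\cup(Z\cdot\partial S))\setminus K$. It has at most $CN^{1.1}$ words, and $G\cap\mathcal L_1=E$. Let $\mathcal L_2$ consist of the words outside $K\cup\mathcal L_1$ that either lie in $\partial P\cdot(K\cup E)$, or have the form $bzc$ with $bz,zc\in G$ and $z\notin Z$. Membership of a word in either list depends only on shorter gaps.

Every gap outside $K\cup E$ lies in $\mathcal L_2$. This is clear for regular gaps, and for irregular gaps $bzc$ with $z\notin Z$. If $z\in Z$, then $zc\in K\cup E$ by \eqref{irr}. Furthermore
\[
|\mathcal L_2|\le\bigl(d(k-s/2)+1\bigr)(k+t)+N^{1.9}\le D:=d\kappa^2+2N^{1.9}.
\]

The first list contributes a factor of at most
\[
\frac{(CN^{1.1})^t}{t!}=N^{t/5}\frac{(CN^{0.9})^t}{t!}\le N^{t/5}e^{CN^{0.9}}.
\]
Since $\kappa\le k+t$, the second contributes at most
\[
\frac{D^{N-k-t}}{(N-k-t)!}\le h(\kappa)\Bigl(\frac ND\Bigr)^{k+t-\kappa}\le h(\kappa)N^{-0.9(t/2+s/4-1)}.
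\]
Multiplying these bounds proves the lemma.
\end{proof}

\begin{propn}\label{rough}
Almost all gap sets of size $N$ satisfy $k\sim2N/\ell$ and $s+t\le N^{0.91}$.
\end{propn}

\begin{proof}
There are $O(N^3)$ triples $(k,s,t)$, and $|\kappa-k|\le s+t$. By Proposition \ref{lowerprop}, $a_n\ge B_n\ge e^{NA}$ for large $n$.

First use the bound $C^k\le C^{\kappa+s}$ for the number of cores. By Lemma \ref{encode}, a triple accounts for at most
\[
e^{O(N^{0.9})}C^\kappa h(\kappa)N^{-(s+t)/6}
\]
gap sets. By Lemma \ref{calc}(2), for each $\delta>0$ the triples with $|\kappa\ell/N-2|>\delta$ or $s+t>\delta N/\ell$ account for $o(a_n)$ gap sets. Letting $\delta$ tend to zero slowly, we may assume that $k\sim\kappa\sim2N/\ell$ and $s+t=o(k)$.

Now count the cores by Lemma \ref{cores}. The inequality $(y/s)^s\le e^y$ gives $(Ck/s)^s\le N^{s/10}e^{CN^{0.9}}$. For $|k'-k|\le2s$, Lemma \ref{calc} and \eqref{kstar} give
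\[
i_{k'}h(\kappa)\le B_ne^{O(N^{0.9}\ell^2)}N^{o(s+t)}.
\]
So a triple accounts for at most $B_ne^{O(N^{0.9}\ell^2)}N^{-(s+t)/11}$ gap sets. The total over $s+t>N^{0.91}$ is $o(a_n)$.
\end{proof}

\subsection{Typical subsemigroups}

We can now show that \eqref{lower} is asymptotically an equality.

\begin{thm}\label{main}
Let $r\ge2$. For almost all subsemigroups of index $n$ in $FS_r$, every gap outside the core $K$ belongs to $\M(K)$. Consequently
\[
a_n(FS_r)\sim\sum_K\binom{M(K)}{n+1-|K|}.
\]
\end{thm}

\begin{proof}
Call a gap \textbf{bad} if it lies outside $K\cup\M(K)$. Bad gaps are irregular, and the sum in the statement counts exactly the gap sets with no bad gaps.

Fix a core $K$ with $k\sim2N/\ell$ and $s\le N^{0.91}$. Put $M=M(K)$, $m=N-k$ and $q=m/(M-m)$. Then $M=O(N^2)$, $q=O(\ell^2/N)$, and
\begin{equation}\label{ratio}
\binom M{m-j}\le q^j\binom Mm\qquad(j\ge0).
\end{equation}
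By Proposition \ref{rough} and \eqref{cands}, we need only consider gap sets with $\sum\alpha(z)\beta(z)\le2N^{1.9}$. By \eqref{lower}, it suffices to prove that $o\bigl(\binom Mm\bigr)$ of those with core $K$ have a bad gap, uniformly in $K$.

Suppose there are exactly $j$ bad gaps. Apply Lemma \ref{lists} to the list $\M(K)$ and the list of words $bzc\notin K\cup\M(K)$ with $bz,zc\in G$. By \eqref{ratio}, there are at most $(2eN^{1.9}q/j)^j\binom Mm$ such gap sets. The sum of this over $j>N^{0.91}$ is $o\bigl(\binom Mm\bigr)$. So fix $j$ with $1\le j\le N^{0.91}$.

We build a set $H\subseteq G\setminus K$ in $j$ steps, starting from the empty set and treating the bad gaps in shortlex order. At the step for $w=bzc$, call a cut of $w$ \textbf{open} if it is not covered by $K\cup H$. Take the first five open cuts, or all of them if there are fewer. For each one choose a gap that covers it. Add these gaps and $w$ to $H$.

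At the start of this step $H$ contains every shorter bad gap, and does not contain $w$. At the end of the process $|H|\le6j$, and $G\setminus(K\cup H)\subseteq\M(K)$. By \eqref{ratio}, the number of gap sets in question is at most $\binom Mm\sum_Hq^{|H|}$, summed over the possible final sets $H$.

Put $\mu=s+6j\le7N^{0.91}$. This bounds the size of $(P\triangle S)\cup H$ at all times. Give a step the weight $q^i$ if it adds $i$ words. For a given current set $H$, we bound the total weight of the possible next steps. Once $w$ is known there are at most $2^5$ choices for the other added words. Each of these words covers at most two cuts of $w$. There are four cases.

\begin{enumerate}
\item \emph{At least five cuts are open.} The step adds at least four words. As $zc\in K\cup H\cup\M(K)$, there are $O(N^3)$ choices for $w=b\cdot zc$. The weight is $O(q^4N^3)$.

\item \emph{Between one and four cuts are open, and some middle cut is not open.} The step adds at least two words. By symmetry, suppose that the prefix of this middle cut is in $K\cup H$. Let $u$ be the longest prefix of $w$ in $K\cup H$. Then $u\notin P$, so there are at most $\mu$ choices for $u$. The first later cut that is not open occurs within five letters, and its suffix must be in $K\cup H$. Thus $w=uvy$ with $|v|\le5$ and $y\in K\cup H$. The weight is $O(q^2\mu N)$.

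\item \emph{Between one and four cuts are open, and all middle cuts are open.} Then $1\le|z|\le3$, and both $bz$ and $zc$ are added, since $b,c\notin G$. If $bz\ne zc$, the step adds at least three words, and there are $O(N^2)$ choices for $w$. If $bz=zc$, it adds at least two words, and there are $O(N)$ choices for $w=bbz$. The weight is $O(q^3N^2+q^2N)$.

\item \emph{No cut is open.} Only $w$ is added. Since $w$ is bad, some middle cut is not covered by $K$, and so is covered by a word $y\in H$. If $y$ is the prefix of this cut, then $b$ is the unique prefix of $y$ in $\partial P$. Also $zc\in(P\triangle S)\cup H$, because the cut $b\cdot zc$ is not open. The case of a suffix is symmetric. Hence $w$ lies in a set $\mathcal L(H)$ of at most $2|H|\mu\le12j\mu$ words, which depends only on $H$ and increases with $H$.
\end{enumerate}

The first three cases have total weight at most $\theta=C\ell^4N^{-0.09}$. We encode the steps of the fourth kind together. List the words of $\mathcal L(H)$ in order of first appearance during the process, breaking ties by the shortlex order. Record the set of positions of the words treated by steps of the fourth kind. At such a step, $w$ can be recovered as the shortlex-least word outside $H$ that is currently listed in a recorded position.

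If there are $j_0$ steps of the fourth kind, then their total weight is at most
\[
\binom{12j\mu}{j_0}q^{j_0}\le\frac{j^{j_0}}{j_0!}(12\mu q)^{j_0}\le e^j(12\mu q)^{j_0}.
\]
Choosing also which steps are of the fourth kind, we obtain
\[
\sum_Hq^{|H|}\le\sum_{j_0=0}^j\binom j{j_0}\theta^{j-j_0}e^j(12\mu q)^{j_0}=\bigl(e(\theta+12\mu q)\bigr)^j\le\bigl(C\ell^4N^{-0.09}\bigr)^j.
\]
The sum of this over $j\ge1$ is $o(1)$, as required.
\end{proof}

\begin{thm}\label{ideals}
For $r\ge2$ we have $a_n(FS_r)=B_n\exp(n^{1/2+o(1)})$. For almost all subsemigroups of index $n$, the core has $(2+o(1))n/\log n$ words and $n^{1/2+o(1)}$ defects.
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{lowerprop}. By Proposition \ref{rough} and Theorem \ref{main}, $a_n$ is asymptotic to the part of the sum \eqref{lower} with $k\sim2N/\ell$ and $s\le N^{0.91}$. By Lemmas \ref{gens}, \ref{cores} and \ref{calc}(3), and by \eqref{kstar}, the cores with given $k$ and $s$ contribute at most
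\[
B_ne^{O(\ell^2)}\bigl(N^{1/2+o(1)}/s\bigr)^s\le B_n\exp\bigl(N^{1/2+o(1)}\bigr).
\]
Summing over $k$ and $s$ gives the upper bound. For fixed $\delta>0$, the left side and Proposition \ref{lowerprop} show that the ranges $s>N^{1/2+\delta}$ and $s<N^{1/2-\delta}$ each contribute $o(a_n)$.
\end{proof}

Since $1\le i_k\le C^k$, Lemma \ref{calc} and \eqref{kstar} give $\log B_n=NA+o(N)$. Hence we have the following.

\begin{cor}
For $r\ge2$, $\displaystyle a_n(FS_r)^{1/n}\sim\frac{4(r-1)}{e}\cdot\frac{n}{\log^2n}$.
\end{cor}

\section{Ideal growth}

To go further we need the growth rate of $i_k$. Put $\lambda=\liminf i_k^{1/k}$, so that $1\le\lambda<\infty$. We show that this is a limit, by cutting factorial sets into pieces that can be reassembled in any number.

\subsection{Lower bound}

A \textbf{block} is a nonempty finite set $J\subseteq X^*\times X^*$ such that $(u,v)\in J$ implies $(u',v')\in J$ for every suffix $u'$ of $u$ and prefix $v'$ of $v$. Its \textbf{axes} are
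\[
U=\{u:(u,\epsilon)\in J\},\qquad V=\{v:(\epsilon,v)\in J\}.
\]
As $J\subseteq U\times V$, only finitely many blocks have given axes. A block is \textbf{reduced} if some letter ends no word of $U$ and some letter begins no word of $V$.

\begin{lemma}\label{kraft}
Fix $U$ and $V$, and let $J$ run over the blocks with these axes. Then $\sum_J\lambda^{-|J|}\le\lambda^{|U|+|V|+1}$. If the blocks are reduced, then $\sum_J\lambda^{-|J|}\le1$.
\end{lemma}

\begin{proof}
Suppose first that the blocks are reduced. Permuting the letters in one coordinate, we may assume that the same letter $a$ is missing on both sides. Let $\rho$ exceed the length of every word in $U\cup V$. Given blocks $J_1,\dots,J_t$ with these axes, let $F$ be the set of factors of the words
\begin{equation}\label{chain}
ua^{\rho+j}v,\qquad1\le j\le t,\quad(u,v)\in J_j.
\end{equation}
A factor containing $a^{\rho+1}$ has the form $u'a^{\rho+j'}v'$, where $u'$ is a suffix of $u$, $v'$ is a prefix of $v$, and $1\le j'\le j$. If $j'<j$, then $u'$ or $v'$ is empty. Since the blocks have the same axes, this factor is again one of the words \eqref{chain}. The remaining words of $F$ are the factors of words in $Ua^\rho\cup a^\rho V$. Thus $F$ determines $J_1,\dots,J_t$, and $|F|=\sum_j|J_j|+c$ with $c$ independent of $t$ and of the blocks.

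Suppose that $\sigma=\sum_J\lambda^{-|J|}>1$. The $t$-tuples of blocks have total weight $\sigma^t$, but only $O(t)$ possible total sizes. So for some $t$ and $k_0$, the number $Q$ of $t$-tuples of total size $k_0$ exceeds $\lambda^{k_0}$. Concatenating $m$ such tuples gives $i_{mk_0+c}\ge Q^m$ for all $m\geq 1$. Since $i_k$ is nondecreasing, $\liminf i_k^{1/k}\ge Q^{1/k_0}>\lambda$, a contradiction.

For general blocks, fix a letter $a$ and replace $J$ by
\[
\{(ua,av):(u,v)\in J\}\cup(Ua\times\{\epsilon\})\cup(\{\epsilon\}\times aV)\cup\{(\epsilon,\epsilon)\}.
\]
This is a reduced block of size $|J|+|U|+|V|+1$. It determines $J$, and its axes depend only on $U$ and $V$. The first case now applies.
\end{proof}

\subsection{Upper bound}

Fix a large integer $\tau$ and put $\rho=3\tau^\tau$. Let $\nu(w)$ be the number of distinct factors of $w$ of length $\rho$. Given $D\in\{1,\tau,\dots,\tau^{\tau-1}\}$, call $w$ \textbf{low} if $\nu(w)\le D$, and \textbf{high} otherwise. Factors of low words are low. We treat low words by the classical periodicity arguments of \cite{MH,FW}, and high words by the minimiser technique of \cite{SWA}.

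\begin{lemma}\label{low}
We have $\sum_F\lambda^{-|F|}\le k^{O_\tau(1)}$ for $k\ge2$, where $F$ runs over the factorial sets consisting of at most $k$ low words.
\end{lemma}

\begin{proof}
Call a word \textbf{periodic} if it has length at least $\rho$ and a period at most $D$. A \textbf{run} in $w$ is an occurrence of a periodic factor that is maximal under inclusion.

Suppose that two factors of $w$, with periods $p,p'\le D$, overlap in at least $2D$ letters. Then their union has period $p$. Indeed, the first factor extends to the right through the second one letter at a time, since $w_i=w_{i-p'}=w_{i-p'-p}=w_{i-p}$. It extends to the left in the same way. In particular, a periodic word has exactly one periodic extension by a letter on each side.

If $w$ is low, then two of any $D+1$ consecutive factors of length $\rho$ coincide, and so span a periodic factor. Hence every low word of length at least $\rho+D$ has a run.

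A run in a low word is followed by at most $D$ letters. Otherwise, consider the factors of length $\rho$ ending at the next $D+1$ letters. Two of them span a periodic factor that extends beyond the run and overlaps it in at least $\rho-D\ge2D$ letters. This contradicts maximality. Similarly, a run is preceded by at most $D$ letters. So any two runs in a low word overlap in at least $\rho-D$ letters, and therefore coincide.

For each periodic $\pi\in F$, let $J_\pi$ be the set of pairs $(u,v)$ such that $u\pi v\in F$ and the displayed $\pi$ is its run. The second condition just forbids one last letter for $u$ and one first letter for $v$. So $J_\pi$ is a reduced block. These blocks account exactly once for every word of $F$, apart from the $O_\tau(1)$ words with no run.

For all words $u$ and $y\ne\epsilon$ of length at most $D$, record the length of the longest prefix of $uyyy\cdots$ in $F$, and of the longest suffix of $\cdots yyyu$ in $F$. There are $k^{O_\tau(1)}$ possible records. A record determines the periodic words $\pi\in F$ and the axes of every $J_\pi$. Fix the record and the words with no run. By Lemma \ref{kraft}, the sum over the blocks $J_\pi$ is then at most $1$.
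\end{proof}

\begin{thm}\label{limit}
For $r\ge2$ the limit $\lambda_r=\lim_{n\to\infty}a_n^I(FS_r)^{1/n}$ exists. It satisfies $\lambda_r^{r/(r-1)}\ge\lambda_r+1$, and in particular $\lambda_r>1$.
\end{thm}

\begin{proof}
Let $F$ be factorial of size $k$. For at least one of the $\tau$ values of $D$, at most $k/\tau$ words of $F$ satisfy $D<\nu(w)\le\tau D$. Fix such a $D$.

A \textbf{marker} is a high word whose proper factors are all low. Adding a letter raises $\nu$ by at most one, so every marker has $\nu=D+1$. Any factor of length $\rho$ in a high word $w$ extends within $w$ to a factor with $\nu=D+1$. That factor contains a marker, which has the same factors of length $\rho$. Hence $w$ contains at least $\nu(w)/(D+1)$ distinct markers.

Choose a total order on the markers in $F$. The \textbf{anchor} of a high word of $F$ is the leftmost occurrence of the least marker in it. For each marker $z\in F$, let $J_z$ be the set of pairs $(u,v)$ such that $uzv\in F$ has the displayed $z$ as its anchor. This is a block, with axes $U_z$ and $V_z$ say. The blocks $J_z$ account exactly once for every high word of $F$.

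The axes correspond to the words whose anchor is a prefix or a suffix. At most one marker is a prefix of $w$, and at most one is a suffix. If $\nu(w)>\tau D$, then $w$ contains at least $\tau/2$ distinct markers. For a uniformly random order, its anchor is therefore a prefix or suffix with probability at most $4/\tau$. So for some order there are at most $5k/\tau$ such words in $F$. With this order $F$ has at most $5k/\tau$ markers, and
\[
\sum_z(|U_z|+|V_z|)\le10k/\tau.
\]

Now fix $D$ and the set $F_0$ of low words of $F$. In the following estimates the implied constants do not depend on $\tau$. The markers lie in $F_0X$, so they can be chosen in $e^{O(k\log\tau/\tau)}$ ways. The axes are suffix-closed or prefix-closed sets of total size at most $10k/\tau$, so they can be chosen in $e^{O(k/\tau)}$ ways. Given these choices, the blocks $J_z$ determine $F\setminus F_0$. By Lemma \ref{kraft}, the sum of $\lambda^{-|F\setminus F_0|}$ over the blocks is at most $\lambda^{15k/\tau}$. Summing over $F_0$ by Lemma \ref{low}, and then over $D$, gives
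\[
i_k\lambda^{-k}\le\tau k^{O_\tau(1)}e^{O(k\log\tau/\tau)}.
\]
Letting $k\to\infty$ and then $\tau\to\infty$ shows that $\limsup i_k^{1/k}\le\lambda$.

Finally, the words of length less than $m$ together with any subset of $X^m$ form a factorial set. For $0<y<1/\lambda$ this gives
\[
\bigl(y^{1/d}(1+y)\bigr)^{r^m}\le\sum_ki_ky^k<\infty
\]
for every $m$. So $y^{1/d}(1+y)\le1$, and letting $y\to1/\lambda$ gives the stated inequality.
\end{proof}

\begin{cor}
For $r\ge2$ the expansion \eqref{expansion} holds, and
\[
a_n(FS_r)=L(n,r)\,\lambda_r^{(2+o(1))n/\log n}.
\]
In particular $a_n(FS_r)/L(n,r)\to\infty$.
\end{cor}

\begin{proof}
Let $c_k=c^{k+o(k)}$ with $c\ge1$. If $k=(2+y)N/\ell$ with $y=o(1)$, then Lemma \ref{calc}(1) gives
\[
\log\bigl(c_kg(k)\bigr)=NA+\frac{2N}{\ell}\Bigl(\log\frac{c\ell^2}{4d}+o(1)\Bigr)+N\Bigl(-\bigl(\tfrac14+o(1)\bigr)y^2+O\Bigl(\frac{|y|\log\ell}{\ell}\Bigr)\Bigr).
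\]
The last term is at most $O(N\log^2\ell/\ell^2)$, and it is $o(N/\ell)$ in absolute value when $k=\lfloor2N/\ell\rfloor$. By Lemma \ref{calc}(2), other values of $k$ do not affect the maximum.

Taking $c_k=i_k$ and $c=\lambda_r$ evaluates $\log B_n$, and Theorem \ref{ideals} then gives \eqref{expansion}. Taking $c_k=c=1$ evaluates the logarithm of $L(n,r)=\sum_k\binom{dk^2+k-1}{N-k}$. Subtracting gives the second formula.
\end{proof}

\section{Congruence growth}

The sets built in Lemma \ref{kraft} also produce many congruences. As in the count of nilpotent semigroups in \cite{KRS}, the point is that words which every letter multiplies to zero can be identified freely.

\begin{thm}\label{cong}
For $r\ge2$ we have $\log a_n^C(FS_r)\sim(r-1)n\log n$. The same holds for the number of isomorphism classes of semigroups of order $n$ generated by at most $r$ elements.
\end{thm}

\begin{proof}
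Each such semigroup is the quotient of $FS_r$ by at least one and at most $n^r$ congruences. So it suffices to prove the first statement.

Label the classes of a congruence by $1,\dots,n$, in any of $n!$ ways, and label $\epsilon$ by $0$. Right multiplication gives a map $\{0,\dots,n\}\times X\to\{1,\dots,n\}$, which determines the labelled congruence. Thus $a_n^C(FS_r)\le n^{r(n+1)}/n!$, giving the upper bound.

For the lower bound, fix a small $\delta>0$ and a letter $a$. Consider the pairs $(u,v)$ in which $u$ does not end with $a$ and $v$ does not begin with $a$. Those with $|u|+|v|\le m$ form a reduced block $J$, and $|J|\sim mdr^{m-1}$ as $m\to\infty$. Let $J'$ consist of those with $|u|+|v|=m+1$ and $u,v\ne\epsilon$, so that $|J'|=md^2r^{m-1}$. Fix $m$ with $|J'|\ge(1-\delta)d|J|$.

Let $F$ be the factorial set given by \eqref{chain}, with $\rho=m+1$, $t=\lfloor(1-\delta)n/|J|\rfloor$ and $J_1=\dots=J_t=J$. Then $|F|=(1-\delta)n+O(1)$. Put
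\[
Y=\{ua^{\rho+j}v:1\le j\le t,\ (u,v)\in J'\}.
\]
For large $n$ we have $|Y|\ge(1-2\delta)dn$. The words of $Y$ lie outside $F$, and all their proper factors lie in $F$. So multiplying any word outside $F$ by a letter, on either side, gives a word outside $F\cup Y$.

Partition $Y$ into $j_0=n-|F|\sim\delta n$ nonempty parts. Take as classes these parts, the singletons in $F\setminus\{\epsilon\}$, and the complement of $F\cup Y$. By the previous paragraph this is a congruence, and it has $n$ classes. There are at least $j_0^{|Y|-j_0}$ such partitions. Hence
\[
\log a_n^C(FS_r)\ge\bigl((1-2\delta)d-\delta-o(1)\bigr)n\log n,
\]
and $\delta$ is arbitrary.
\end{proof}

\section{Further work}

The constant $\lambda_r$ remains to be evaluated. The values of $a_n^I(FS_2)$ tabulated in \cite{BFS} suggest that $\lambda_2$ is close to $2$, but we do not know whether it is smaller than, equal to or larger than $2$.

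It is also asked in \cite{BFS} whether, for almost all subsemigroups, the longest gap is less than three times as long as the shortest element. Theorem \ref{main} describes a typical subsemigroup in terms of its core, but it does not settle this question. An answer seems to require control of the longest word in a typical factorial set, and of the shortest word missing from it.

\end{document}
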